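# A frame-free proof of the Alekseevsky–Nikolayevsky theorem on Einstein extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky and Nikolayevsky characterised the Einstein metrics of the form $du^2+(\exp uD)^*g$. The main point is that $D$ must have constant eigenvalues. We give a short proof of their theorem. Freezing the eigenvalues of $D$ at a point reduces the problem to the case where $D$ vanishes there, and that case follows from the first variation of scalar curvature.

## 1. Introduction

Let $(N,g)$ be a connected Riemannian manifold of dimension $n>1$, and let $D$ be a smooth field of symmetric endomorphisms of $TN$. Put
$$g^u=(\exp uD)^*g=g(e^{2uD}\cdot,\cdot),\qquad g^D=du^2+g^u\quad\text{on }\mathbb R\times N .$$
Let $\operatorname{Ric}^u$ be the Ricci operator of $g^u$, and let $(\operatorname{div}D)(X)=\operatorname{Tr}\big(Y\mapsto(\nabla_YD)X\big)$.

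**Theorem** (Alekseevsky–Nikolayevsky [AN, Theorem 1]). *The metric $g^D$ is Einstein if and only if*

*(a) $D$ has constant eigenvalues and $\operatorname{div}D=0$, and*

*(b) $\operatorname{Ric}^u=(\operatorname{Tr}D)\,D-\operatorname{Tr}(D^2)\,\mathrm{id}$ for all $u$; in particular, $\operatorname{Ric}^u$ is independent of $u$.*

*The Einstein constant is then $-\operatorname{Tr}(D^2)$.*

**Previous work.** The only earlier proof I know is the original one [AN, §§2.1–2.2]. It works on the dense open set where the rank of $D$ and the multiplicities of its eigenvalues are locally constant. There it chooses an eigenframe, computes all the connection coefficients of $g^D$, and collects the terms of type $u^2e^{qu}$ in the Ricci tensor of $g^u$. Their trace turns out to be minus a sum of squares.

Böhm, Buttsworth and Clarke [BBC] later studied the asymptotics of the scalar curvature of $g^u$ for trace-free $D$. They also compute in moving frames, adapted to clusters of eigenvalues.

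**What is new.** We prove the full theorem without computing the curvature of $g^u$. Near any point $x$ we split $D=C+E$, where $C$ has constant eigenvalues and $E(x)=0$. We show that if the deformation by $D$ preserves the scalar curvature at $x$, then so does the deformation by $E$. This step uses only that scalar curvature is a polynomial in the inverse metric and the 2-jet of the metric. Since $E(x)=0$, the remaining calculation takes a few lines.

The proof needs no eigenframes, no connection coefficients and no differentiability of eigenvalues. It treats all points alike, so the genericity and density arguments also disappear.

Two ingredients are shared with [AN]: the linear independence of the functions $u^ke^{qu}$, and a concluding sum of squares. The splitting is modelled on the Jordan decomposition in algebraic groups, where a polynomial that is constant along $\exp(uT)$ is also constant along $\exp(tT_{\rm nil})$.

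## 2. Preliminaries

For a symmetric endomorphism field $A$, write $g_A=g(e^{2A}\cdot,\cdot)$, so that $g^u=g_{uD}$. In this section we fix $A$ and mark with $t$ the objects associated with $g_t:=g_{tA}$. Unmarked objects, inner products and $\sharp$ refer to $g$. The field $A$ is $g_t$-symmetric, and $\partial_tg_t=2g_t(A\cdot,\cdot)$. Put
$$a=\operatorname{Tr}A,\qquad \omega_t=\operatorname{div}_tA-da .$$

We quote two standard sets of formulas for families of metrics, in the form they take for this family.

**Gauss, Codazzi and Riccati equations** ([BGM, Proposition 4.1], with Weingarten map $-A$). For $X,Y$ tangent to $N$, the Ricci tensor $\rho$ of $dt^2+g_t$ satisfies
$$\rho(\partial_t,\partial_t)=-\operatorname{Tr}(A^2),\qquad \rho(\partial_t,X)=\omega_t(X),\qquad \rho(X,Y)=g_t\big((\operatorname{Ric}_t-aA)X,Y\big).\tag{1}$$

**First variation formulas** ([B, Theorem 1.174]). The tensor $\Gamma_XY=\partial_t(\nabla^t_XY)$ is symmetric in $X$ and $Y$, and
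$$g_t(\Gamma_XY,Z)=g_t\big((\nabla^t_XA)Y,Z\big)+g_t\big((\nabla^t_YA)Z-(\nabla^t_ZA)Y,\,X\big),\tag{2}$$
$$\tfrac12\,\partial_t\operatorname{scal}_t=\operatorname{div}_t\omega_t-\operatorname{Tr}(A\operatorname{Ric}_t).\tag{3}$$

**Lemma 1.** *For every vector field $X$,*
$$\operatorname{div}_tX=\operatorname{div}X+t\,da(X),\qquad \omega_t=\omega_0+t\big(da\circ A-\tfrac12\,d\operatorname{Tr}(A^2)\big).$$

*Proof.* By (2), the endomorphism $\Gamma_X-\nabla^t_XA$ is $g_t$-skew. Hence
$$\partial_t\operatorname{div}_tX=\operatorname{Tr}\Gamma_X=da(X),$$
$$\partial_t(\operatorname{div}_tA)(X)=\operatorname{Tr}\Gamma_{AX}-\operatorname{Tr}(A\Gamma_X)=da(AX)-\tfrac12X\operatorname{Tr}(A^2).$$
The right-hand sides do not depend on $t$. ∎

**Lemma 2.** *At a point $x$ where $A(x)=0$,*
$$\tfrac12\,\partial_t^2\operatorname{scal}_t=4\operatorname{div}(A\operatorname{grad}a)-|\nabla A|^2-|da|^2-2|\operatorname{div}A|^2 .$$

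*Proof.* Put $b=\operatorname{div}A$. The vector field $g_t$-dual to $\omega_t$ is $e^{-2tA}\omega_t^\sharp$. At $x$ we have $e^{-2tA}=\mathrm{id}$ and $\nabla e^{-2tA}=-2t\nabla A$. So (3) and the first formula of Lemma 1 give, at $x$,
$$\tfrac12\,\partial_t\operatorname{scal}_t=\operatorname{div}_t\big(e^{-2tA}\omega_t^\sharp\big)=\operatorname{div}\omega_t+t\langle da-2b,\omega_t\rangle .$$
Since $A(x)=0$, the second formula of Lemma 1 gives, at $x$,
$$\omega_t=b-da,\qquad \operatorname{div}\omega_t=\operatorname{div}\omega_0+t\big(\langle b,da\rangle-|\nabla A|^2\big).$$
Therefore
$$\tfrac12\,\partial_t\operatorname{scal}_t=\operatorname{div}\omega_0+t\big(4\langle b,da\rangle-|\nabla A|^2-|da|^2-2|b|^2\big).$$
Finally, $\langle b,da\rangle=\operatorname{div}(A\operatorname{grad}a)$ at $x$. ∎

## 3. Freezing the eigenvalues

**Proposition.** *If $D(\operatorname{grad}\operatorname{Tr}D)=0$ and the scalar curvature of $g^u$ is independent of $u$, then $D$ has constant eigenvalues.*

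*Proof.* Fix $x\in N$.

*Step 1: split $D$.* Let $\Sigma$ consist of $0$ and the eigenvalues of $D(x)$. On a small connected neighbourhood of $x$, define $C$ by rounding each eigenvalue of $D$ to the nearest element of $\Sigma$. Explicitly,
$$C=\sum_{\lambda\in\Sigma}\lambda P_\lambda,\qquad P_\lambda=\frac1{2\pi i}\oint_{|z-\lambda|=\varepsilon}(z-D)^{-1}dz,$$
with $\varepsilon>0$ small and fixed. The integral shows that the spectral projections $P_\lambda$ are smooth, so their ranks are constant. Thus $C$ is smooth and symmetric, commutes with $D$, has constant eigenvalues, and vanishes on $\ker D$.

Put $E=D-C$. Then $E$ vanishes on $\ker D$, and $d\operatorname{Tr}E=d\operatorname{Tr}D$. Hence
$$E(x)=0,\qquad E(\operatorname{grad}\operatorname{Tr}E)=0\ \text{ near }x.\tag{4}$$

*Step 2: discard $C$.* Let $S(s,t)$ be the scalar curvature of $g_{sC+tE}$ at $x$. Since $E(x)=0$, we have
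$$e^{\pm2(sC+tE)}=\Big(\sum_{\lambda\in\Sigma} e^{\pm2\lambda s}P_\lambda\Big)\big(\mathrm{id}\pm2tE+2t^2E^2\big)$$
up to terms whose 2-jet at $x$ is zero. In any chart, scalar curvature is a polynomial in the inverse metric and the 2-jet of the metric. So $S$ is a finite sum
$$S(s,t)=\sum_{k,q}c_{k,q}\,t^ke^{qs}\qquad(k\in\mathbb Z_{\ge0},\ q\in\mathbb R).$$
By hypothesis $S(u,u)$ is constant. The functions $u^ke^{qu}$ are linearly independent, so $c_{k,q}=0$ unless $(k,q)=(0,0)$. In particular $S(0,t)$, the scalar curvature of $g_{tE}$ at $x$, is independent of $t$.

*Step 3: conclude.* Lemma 2 with $A=E$, together with (4), now gives
$$|\nabla E|^2+|d\operatorname{Tr}E|^2+2|\operatorname{div}E|^2=0\quad\text{at }x .$$
So $D$ and $C$ agree to first order at $x$. The characteristic polynomial of $C$ is constant, so the coefficients of that of $D$ have zero differential at $x$. Since $x$ is arbitrary and $N$ is connected, these coefficients are constant. ∎

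## 4. Proof of the Theorem

Apply (1) and Lemma 1 with $A=D$, and write $h=\operatorname{Tr}D$. They show that $g^D$ is Einstein with constant $\Lambda$ if and only if, for all $u$,
$$\operatorname{Tr}(D^2)=-\Lambda,\qquad \operatorname{div}D-dh+u\,(dh\circ D)=0,\qquad \operatorname{Ric}^u=hD+\Lambda\,\mathrm{id}.\tag{5}$$
Here the first equation has been used to drop $d\operatorname{Tr}(D^2)$ from the second.

If (a) and (b) hold, then $h$ and $\operatorname{Tr}(D^2)$ are constant, and (5) holds with $\Lambda=-\operatorname{Tr}(D^2)$.

Conversely, assume (5). The first and third equations give (b) and the value of $\Lambda$. In particular, the scalar curvature of $g^u$ is independent of $u$. The second equation gives $D(\operatorname{grad}h)=0$ and $\operatorname{div}D=dh$. By the Proposition, $D$ has constant eigenvalues. Hence $\operatorname{div}D=dh=0$, which proves (a). ∎

## 5. A by-product

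This section is not needed for the Theorem. The same method recovers, again without frames, the integrality and finiteness assertions of [AN, Theorem 2], which are analogues of results of Heber [H] on Einstein solvmanifolds. We do not reprove the cone condition or the explicit eigenvalue formula of [AN, Theorem 2].

**Corollary.** *If $g^D$ is Einstein, $\det D\ne0$ and $\operatorname{Tr}D\ne0$, then the eigenvalues of $D'=\frac{\operatorname{Tr}D}{\operatorname{Tr}(D^2)}D$ lie in a finite set of rational numbers depending only on $n$.*

*Proof.* Write $D=\sum_{i=1}^mq_iP_i$, where the constants $q_i$ are the distinct eigenvalues. For $s\in\mathbb R^m$ put $A_s=\sum s_iP_i$, and fix $x\in N$. As in Step 2, the Ricci operator of $g_{A_s}$ at $x$ has the form
$$R(s)=\sum_{w\in W}R_w\,e^{2\langle w,s\rangle},$$
where $W\subset\mathbb Z^m$ is a finite set that contains $0$ and depends only on $m$ and $n$.

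Let $L\subset\mathbb R^m$ be the subspace defined by those equations $\langle w,s\rangle=\langle w',s\rangle$, with $w,w'\in W$, that hold at $s=q$. It is a rational subspace containing $q$, and there are finitely many possibilities for it. Exponentials in $R$ that coincide on the line $\mathbb Rq$ also coincide on $L$. Since $R$ is constant on $\mathbb Rq$ by (b), it is therefore constant on $L$.

For $s\in L$, formula (3) and Lemma 1 with $A=A_s$ now give, at $x$ and for all $t$,
$$\operatorname{Tr}(A_s\operatorname{Ric})=\sum_ie^{-2ts_i}\operatorname{div}\big(P_i(\operatorname{div}A_s)^\sharp\big).$$
For $s$ near $q$ no $s_i$ is zero, so the right-hand side can be independent of $t$ only if it vanishes. By linearity, $\operatorname{Tr}(A_s\operatorname{Ric})=0$ for all $s\in L$.

By (b), $\operatorname{Ric}=\operatorname{Tr}(D^2)(D'-\mathrm{id})$. So $D'$ is the orthogonal projection of $\mathrm{id}$ onto $\{A_s:s\in L\}$ for the inner product $\operatorname{Tr}(A_sA_{s'})=\sum(\operatorname{rk}P_i)\,s_is_i'$. This projection has rational coordinates, determined by $L$ and the ranks of the $P_i$. ∎
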